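\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{Real rational curve counts on del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There are $90$ rational plane sextics which are singular at eight general points and pass through a ninth. We prove that the nine points can be chosen real in such a way that all $90$ curves are real. More precisely, the numbers of real curves that occur for general real configurations are exactly $46,48,\ldots,90$. Thus the Welschinger bound and the Gromov--Witten bound are both sharp for the bianticanonical class of a split del Pezzo surface of degree one. The maximal configuration is obtained by smoothing a surface with an $E_6$ singularity and a node.
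\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The number of complex rational curves in a given class on a del Pezzo surface which pass through the appropriate number of general points is a Gromov--Witten invariant $N$. When the surface and the points are real, the number $R$ of real curves among them depends on the data. Welschinger's signed count $W$ does not, and so
\[ |W|\le R\le N. \]
Welschinger \cite{Wel05} asked whether these bounds are sharp. For the upper bound, this is an instance of Fulton's question \cite{Ful84} of how many solutions of an enumerative problem can be real.

For plane cubics the complete answer is due to Degtyarev and Kharlamov \cite{DK00}: the possible values of $R$ are $8$, $10$ and $12$. On toric surfaces, further configurations with many real curves can be found by tropical methods. In this paper we give the complete answer for a count at the other end of the list of del Pezzo surfaces, namely the count in the class $-2K$ on a surface of degree one.

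\subsection{Results}

\begin{setting}\label{setting}
Let $p_1,\ldots,p_8,q$ be general points of $\PP^2(\RR)$ and let $X$ be the blow-up of the plane at $p_1,\ldots,p_8$. We call real del Pezzo surfaces of this form \emph{split}. The rational curves in $|-2K_X|$ through $q$ are the strict transforms of the rational sextics through $q$ which are singular at all $p_i$. There are $90$ of them \cite{GP98}. We write $R(X,q)$ for the number of real ones.
\end{setting}

\begin{theorem}[Main Theorem]\label{thm-main}
In Setting~\ref{setting}, the values taken by $R(X,q)$ are exactly the even integers from $46$ to $90$. Each of them is taken on a non-empty open set of configurations. In particular, all $90$ curves can be real.
\end{theorem}

The inequalities $46\le R\le 90$ are the bounds recalled above. The content of the theorem is that every value they allow is attained, and the main case is $R=90$.

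The most natural degeneration of the problem moves $q$ to the base point of $|-K_X|$. It proves that $46$ is attained (Section~\ref{sec-min}), but it never gives more than $86$ real curves (Remark~\ref{rem-86}). To reach $90$ we degenerate the surface instead. The curves we count correspond to bitangent planes of a genus four curve on a quadric cone, and we let this curve become rational, with an $E_6$ point and a solitary node. In Section~\ref{sec-limit} we find $17$ real limit solutions by explicit equations. In Section~\ref{sec-local} we choose a smoothing under which they split into real solutions according to
\[ 90=1\cdot 27+1\cdot 16+4\cdot 8+4\cdot 2+7\cdot 1 . \]
The intermediate values follow from a wall-crossing argument in Section~\ref{sec-walls}.

\subsection{Possible generalizations}

Theorem~\ref{thm-main} concerns one class, and with it all plane problems obtained from Setting~\ref{setting} by Cremona transformations based at the nine points. We do not settle the sharpness question for other classes. In particular, we do not decide whether all rational plane curves of degree $d$ through $3d-1$ real points can be real for every $d$. The next cases for the present method are the class $-2K$ in degree two and the class $-3K$ with an assigned double point in degree one. Both lead to tritangent planes, so they require local models with three tangencies.

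\subsection{Earlier work on maximal real counts}

Ronga, Tognoli and Vust \cite{RTV97} proved that all $3264$ conics tangent to five conics can be real, and Vakil \cite{Vak06} proved the analogous statement for Schubert problems on Grassmannians. Brugall\'e and Mikhalkin \cite{BM07} and Brugall\'e and Puignau \cite{BP13} used floor diagrams to treat conics meeting linear subspaces. We refer to \cite{Sot11} for a survey.

For del Pezzo surfaces of degree one, the work known to us concerns signed counts, and hence lower bounds. Their Welschinger invariants were computed by Horev and Solomon \cite{HS12} for blow-ups of the plane, and by Brugall\'e \cite{Bru15}. Finashin and Kharlamov \cite{FK24} studied signed counts of all real rational curves of anticanonical degree two. We are not aware of an earlier configuration with $90$ real curves.

Two of our tools come from elsewhere. Smoothing a quasi-homogeneous singularity by inserting a rescaled affine curve is Viro's method \cite{Vir90}. The decomposition $90=66+2\cdot 12$ in Section~\ref{sec-min} is the one given by the count of Bryan and Leung \cite{BL00} on the rational elliptic surface.

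\section{Preliminaries}\label{sec-prelim}

\subsection{Del Pezzo surfaces of degree one}

Let
\[ f(u,x)=x^3+a_2(u)x^2+a_4(u)x+a_6(u),\qquad \deg a_i\le i . \]
The equation $f=0$ defines a curve $B_f$ on the quadric cone $\PP(1,1,2)$ which avoids the vertex. The equation $y^2=f$ defines a double cover $X_f\subset\PP(1,1,2,3)$ of the cone. Near $u=\infty$ we use the chart
\[ t=1/u,\qquad \xi=x/u^2,\qquad \tilde f(t,\xi)=t^6f(1/t,\xi/t^2). \]
If $B_f$ is smooth, then it has genus $4$ and $X_f$ is a del Pezzo surface of degree one. Every real or complex del Pezzo surface of degree one arises in this way.

The members of $|-K|$ are the \emph{fibers} $u=\text{const}$. They meet in the point $o$ over the vertex. The irreducible rational curves of anticanonical degree one are the singular fibers and the $240$ exceptional curves. The system $|-2K|\cong\PP^3$ consists of the preimages of plane sections of the cone. For $q\in X_f$, let $\Pi_q\subset|-2K|$ be the plane of members through $q$. The members of $\Pi_o$ are the sums of two fibers. Every other member has the form
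\[ C_g:\quad x=g(u),\quad y^2=F_g(u):=f(u,g(u)), \]
where $g$ is a polynomial of degree at most $2$. We call $g$ a \emph{section}, and we regard $g$ and $F_g$ as binary forms of degrees $2$ and $6$.

\subsection{Bitangent sections}

\begin{definition}
The \emph{type} of a section $g$ is the list $(m_1,\ldots,m_k)$ of the multiplicities of the multiple roots of $F_g$. A section of type $(2,2)$ is a \emph{simple bitangent}. A \emph{marked bitangent} is a section together with an unordered pair of distinct smooth points of $B_f$ at which it meets $B_f$ with multiplicity exactly two.
\end{definition}

If $g$ is a simple bitangent, then $C_g$ is an irreducible rational curve with two nodes.

\begin{lemma}\label{lem-versal}
Suppose that $g$ meets $B_f$ at smooth points over $u_1,\ldots,u_k$ with multiplicities $m_i\ge2$.
\begin{enumerate}
\item If $\sum(m_i-1)\le3$, then varying $g$ gives a versal deformation of these roots of $F_g$. In particular, if $m_1=2$, then the nearby sections which are tangent to $B_f$ near $u_1$ form a smooth surface with tangent plane $\{\dot g(u_1)=0\}$.
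\item A marked bitangent through a point $q\ne o$ with $y(q)\neq0$ extends uniquely to all nearby pairs $(f,q)$. If it is real, then it stays real under real deformations.
\item If $B_f$ is smooth, then only finitely many sections have a type with $\sum(m_i-1)\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a multiple root we have $f_u+f_xg'=0$, so smoothness gives $f_x\ne0$. The first-order variation of $F_g$ is $f_x\dot g$. Quadratic forms restrict surjectively to any subscheme of $\PP^1$ of length at most $3$, here $\sum(m_i-1)u_i$. This proves (1).

In (2), the points $u_1,u_2,u(q)$ are distinct. The two surfaces from (1) therefore meet $\Pi_q$ transversely, and the implicit function theorem applies. Reality follows from uniqueness.

For (3), along a curve of sections of constant type the variation $f_x\dot g$ vanishes to order $m_i-1$ at $u_i$. So $\dot g$ has at least three zeros, and $\dot g=0$.
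\end{proof}

Let $B_f$ be smooth. We call a member of $|-2K|$ \emph{special} if all its components are rational and it does not come from a simple bitangent. A special member is either a sum of two singular fibers or a curve $C_g$ with $\sum(m_i-1)\ge3$. Hence there are finitely many.

\begin{definition}
A pair $(f,q)$ with $q\in X_f$ is \emph{general} if $B_f$ is smooth and $q$ lies neither on the ramification curve $y=0$ nor on a special member.
\end{definition}

\begin{lemma}\label{lem-ninety}
The general pairs form a dense open set. For each of them there are exactly $90$ simple bitangents through $q$. On real general pairs, the number $R$ of real ones is locally constant.
\end{lemma}

\begin{proof}
A limit of curves with rational components has rational components. So, near a general pair, every member through $q$ with rational components is close to a simple bitangent, and is then itself a simple bitangent. This gives openness, and density is clear. By Lemma~\ref{lem-versal}(2), the numbers of complex and of real solutions are locally constant. The complex general pairs form an open constructible subset of an irreducible variety, which is connected. The complex number is therefore the generic one, which is $90$ by \cite{GP98}.
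\end{proof}

\subsection{Real surfaces}

A real node of a real curve is \emph{hyperbolic} if its branches are real, and \emph{solitary} otherwise. We use three known results.

\begin{theorem}\label{thm-known}
\leavevmode
\begin{enumerate}
\item \cite[\S17.3]{DIK00} Any two split del Pezzo surfaces of degree one are connected by a deformation through real del Pezzo surfaces.
\item \cite{Wel05,IKS17} In Setting~\ref{setting}, the sum of $(-1)^{\#\{\text{solitary nodes of }C\}}$ over the real rational curves $C\subset X$ in $|-2K_X|$ through $q$ does not depend on the nine points.
\item \cite[Proposition~4.7.3]{DK00} Among the twelve nodal cubics through eight general real points, the real hyperbolic ones outnumber the real solitary ones by $8$. Each of the totals $8$, $10$, $12$ of real cubics occurs.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem-split}
Let $f$ be real and $B_f$ smooth. If $B_f(\RR)$ has four ovals which bound disjoint discs on which $f<0$, then $X_f$ is split.
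\end{lemma}

\begin{proof}
The real cone minus its vertex is a cylinder. Since $f$ has odd degree in $x$, some component of $B_f(\RR)$ goes around the cylinder. By Harnack's bound, this component and the four ovals are all of $B_f(\RR)$. So the region $f\ge0$, completed by the vertex, is a disc with four holes. The surface $X_f(\RR)$ has one point over the vertex and over each boundary point of this region, and two points over each other point of it. Hence $\chi(X_f(\RR))=2\cdot(-3)-1=-7$.

By the Lefschetz formula, the Galois action on $\operatorname{Pic}(X_{f,\CC})\cong\mathbb Z^9$ has trace $2-\chi=9$, so it is trivial. All exceptional curves are therefore real, and contracting eight disjoint ones gives the real projective plane.
\end{proof}

\section{Bitangents of a degenerate branch curve}\label{sec-limit}

We start from
\[ f_0=x(x-1)^2+(u-3x)^2,\qquad \tilde f_0=\xi^3+t^4-6t^3\xi+7t^2\xi^2+t^4\xi . \]
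The curve $B_0=B_{f_0}$ has the parametrization
\[ u(w)=w^3-3w^2+w,\qquad x(w)=-w^2 . \]
Its affine part is an irreducible cubic. The only affine singularity is the solitary node $\mathsf n=(3,1)$, the image of $w=\pm i$, at which $f_0$ has a nondegenerate minimum. The point $\mathsf e=\{t=\xi=0\}$ is of type $E_6$: for the weights $3$ and $4$ of $t$ and $\xi$, the lowest part of $\tilde f_0$ is $\xi^3+t^4$.

We take $q$ over $(u,x)=(0,e)$ with $e>0$. Since $f_0(0,e)>0$, this point is real. The sections through $q$ are
\[ g=e+\beta u+\gamma u^2,\qquad\text{that is,}\qquad \xi=\gamma+\beta t+et^2 . \]
Such a section passes through $\mathsf e$ if and only if $\gamma=0$. Its intersections with the smooth part of $B_0$ are given, with multiplicities, by the roots $w\neq\pm i$ of
\[ P_g(w)=g(u(w))+w^2 . \]

\begin{proposition}\label{prop-limit}
For all sufficiently small $e>0$, the following real sections pass through $q$.
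\begin{enumerate}
\item[(A)] The section with $\beta=\gamma=0$.
\item[(B)] One section through $\mathsf e$ and $\mathsf n$. It has $\beta\ne0$.
\item[(C)] Four sections through $\mathsf e$ with $\beta\ne0$, each with a marked ordinary tangency at a real smooth point of $B_0$.
\item[(D)] Four sections through $\mathsf n$, each with a marked ordinary tangency at a real smooth point of $B_0$.
\item[(E)] Seven marked bitangents of $B_0$.
\end{enumerate}
In {\rm(C)}, {\rm(D)} and {\rm(E)} we count sections together with their markings.
\end{proposition}

\begin{proof}
Put $m=(1-e)/3$. Case (A) is clear, and (B) is the section $e+mu$.

\textbf{Case (C).} Here $P_g=\beta u(w)+w^2+e$. Each nondegenerate real critical point of the function $\beta(w)=-(w^2+e)/u(w)$ gives a section as required, and $\beta\ne0$ because $w^2+e>0$. The numerator of $\beta'(w)$ is
\[ w^4-w^2+e(3w^2-6w+1). \]
For small $e>0$ it has four simple real roots, asymptotic to $\pm1$ and $\pm\sqrt e$. None of them is a root of $u(w)$.

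\textbf{Case (D).} The sections through $q$ and $\mathsf n$ are $g=1+(u-3)(m+\gamma u)$. Since $u(w)-3=(w-3)(w^2+1)$, we get
\[ P_g=(w^2+1)\big(mw+e+\gamma v(w)\big),\qquad v(w)=(w-3)u(w). \]
Now we need the nondegenerate real critical points of $\gamma(w)=-(mw+e)/v(w)$. The numerator of $\gamma'(w)$ is
\[ mw^2(3w^2-12w+10)+e(4w^3-18w^2+20w-3). \]
For small $e>0$ it has four simple real roots, asymptotic to $2\pm\sqrt{2/3}$ and $\pm\sqrt{9e/10}$. None of them is a root of $v(w)$.

\textbf{Case (E).} For a parameter $s\ne0$, put $r(s)=9s^3-18s^2+2s+2$ and
\[ h_s=w^2-(s+1)w+\frac{2s-1}{3s},\qquad k_s=w^2+(2s-4)w+\frac{r(s)}{3s}. \]
Expanding gives the identity
\begin{equation}\label{eq-identity}
h_s^2\,k_s=u(w)^2+b\,u(w)+c\,w^2+d,
\end{equation}
where
\begin{gather*}
b=-\frac{2(2s-1)(s^3-s^2-2s+1)}{s},\\
c=\frac{(s^2-1)(3s^2-6s+1)^2}{3s^2},\qquad
d=\frac{(2s-1)^2\,r(s)}{27s^3}.
\end{gather*}
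By \eqref{eq-identity}, the section $g_s=(u^2+bu+d)/c$ satisfies $P_{g_s}=h_s^2k_s/c$. It passes through $q$ if and only if
\begin{equation}\label{eq-seven}
e=\frac dc=\frac{(2s-1)^2\,r(s)}{9s(s^2-1)(3s^2-6s+1)^2}.
\end{equation}
The cubic $r$ takes the values $-27$, $2$, $-\tfrac38$, $-5$, $6$ at $s=-1,0,\tfrac12,1,2$, and $r\equiv 2-s$ modulo $3s^2-6s+1$. So the fraction in \eqref{eq-seven} is reduced and has three simple real zeros. It also has double zeros at $s=\frac12$ and $s=\infty$. It is positive on both sides of each double zero: near $\frac12$ both $r$ and the denominator are negative, and near $\infty$ the fraction is asymptotic to $4/(9s^2)$. Hence \eqref{eq-seven} has $3+2+2=7$ distinct real solutions for small $e>0$.

The roots of $h_s$ mark a bitangent if they are distinct, different from $\pm i$, and not roots of $k_s$. This holds for $s=2$, where $h_s=w^2-3w+\frac12$ and $k_s=w^2+1$. So it fails for only finitely many $s$, which by \eqref{eq-seven} exclude only finitely many $e$. Finally, the marking determines $h_s$ and thus $s$, so the seven marked bitangents are distinct.
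\end{proof}

From now on we fix such a value of $e$.

\section{Real smoothings of the local pieces}\label{sec-local}

\subsection{The local model at the $E_6$ point}

\begin{lemma}\label{lem-quartic}
There is a real polynomial
\[ \varphi(T,\Xi)=\Xi^3+T^4+\sum_{3i+4j<12}c_{ij}T^i\Xi^j \]
such that the affine curve $\varphi=0$ is smooth and has the following properties.
\begin{enumerate}
\item It has three compact ovals which bound disjoint discs on which $\varphi<0$.
\item The system $\varphi=\varphi_\Xi=0$ has eight simple real solutions.
\item There are $27$ real lines $\Xi=A+BT$ which are tangent to it at two distinct points.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the polynomial curve
\[ T=z^3-3z,\qquad \Xi=-(z^4+31z^2-84z). \]
Its equation $\varphi_0$ has the required shape. Its projective closure is a quartic which meets the line at infinity only in a smooth hyperflex.

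Two parameters $z_1\ne z_2$ with sum $\sigma$ and product $\pi$ have the same image if and only if
\[ \pi=\sigma^2-3\qquad\text{and}\qquad \sigma^3-37\sigma+84=0 . \]
So $\sigma\in\{3,4,-7\}$. In each case $(z_1-z_2)^2=12-3\sigma^2<0$, and the three values $T=-\sigma\pi$ are distinct. An irreducible quartic has total delta invariant at most $3$. The singularities are therefore exactly three solitary nodes.

The real parameters trace out an oval through the hyperflex. No node lies inside this oval, since the line joining it to another node would meet the quartic with total multiplicity at least $6$. The homogenization of $\varphi_0$ is non-negative outside the oval, as one sees on the line at infinity. Thus the nodes are local minima of $\varphi_0$.

For small $\eta>0$, the curve $\varphi_0-\eta=0$ is smooth and satisfies (1). Each small oval has at least two vertical tangents, and the large oval has two more, coming from $z=\pm1$. The discriminant with respect to $\Xi$ has degree $8$ in $T$, so (2) holds.

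A smooth real quartic with four ovals has $28$ real bitangents, where hyperflex lines count as bitangents \cite{Zeu74}. One of them is the line at infinity. The other $27$ are not vertical, because $\varphi$ is cubic in $\Xi$. The restriction of $\varphi$ to a fixed non-vertical line is an arbitrary monic quartic as the $c_{ij}$ vary, and a fourfold root imposes three conditions. Since the lines depend on two parameters, a small general perturbation of the $c_{ij}$ leaves no affine hyperflex. This gives (3) and preserves (1) and (2).
\end{proof}

\subsection{The smoothing}

For $\eps>0$ we define $f_\eps$ by
\[ \tilde f_\eps=\tilde f_0-\eps^{1/2}t^6+\sum_{3i+4j<12}c_{ij}\,\eps^{12-3i-4j}\,t^i\xi^j . \]
All added monomials satisfy $j\le2$ and $i+2j\le6$, so $f_\eps$ has the form of Section~\ref{sec-prelim}. In the first chart, $f_\eps=f_0-\eps^{1/2}+O(\eps)$. Put $\delta=\eps^{1/4}$. As $\eps\to0$ we have
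\begin{align}
\delta^{-2}f_\eps(3+\delta U,\,1+\delta V)&\longrightarrow V^2+(U-3V)^2-1,\label{eq-node}\\
\eps^{-12}\tilde f_\eps(\eps^3T,\,\eps^4\Xi)&\longrightarrow\varphi(T,\Xi).\label{eq-E6}
\end{align}
The convergence is locally uniform on $\CC^2$, so derivatives converge as well. Consequently, a simple real solution of a limiting system of tangency equations gives a simple real solution for small $\eps$, and this solution depends smoothly on any further parameters.

Let $g_0\in\Pi_q$ be a real section and let $p$ be a point of $B_0$ on it. A \emph{branch at $p$} is a family, for small $\eps>0$, of smooth real arcs in $\Pi_q$ which converges in $C^1$ to an arc through $g_0$, and whose sections have a marked ordinary tangency with $B_{f_\eps}$ at a real smooth point tending to $p$.

\begin{lemma}\label{lem-branches}
There are
\begin{enumerate}
\item one branch at $p$, if $p$ is a real smooth point at which $g_0$ has an ordinary tangency;
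\item two branches at $p$, if $p=\mathsf n$;
\item eight branches at $p$, if $p=\mathsf e$ and $g_0$ has $\beta\ne0$.
\end{enumerate}
In each case the limiting arc has tangent line $\{\dot g(u(p))=0\}$ at $g_0$. Different branches at $p$ have different marked points.
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem-versal}(1).

For (2), we use $g(3)=1+\delta\Lambda$ and $M=g'(3)$ as coordinates on $\Pi_q$. In the coordinates of \eqref{eq-node}, the section tends to the line $V=\Lambda+MU$ and the curve tends to a real ellipse. For each real slope $M$, the ellipse has two real tangent lines. They are simple solutions of the tangency equations in $(U,\Lambda)$. This gives two arcs $g(3)=1+\delta\Lambda_\eps^\pm(M)$, which converge to the line $g(3)=1$.

For (3), let $t_1$ be the zero of $\gamma+\beta t+et^2$ near $0$. As $\beta\ne0$, the pair $(\beta,t_1)$ is a coordinate system on $\Pi_q$ near $g_0$. Moreover, $\xi$ is a coordinate on the section near $\mathsf e$, with $t=t_1+O(\xi)$. Put $t_1=\eps^3T$ and $\xi=\eps^4\Xi$. Then $t=\eps^3(T+O(\eps))$ along the section. By \eqref{eq-E6}, the restriction of $\eps^{-12}\tilde f_\eps$ to the section tends to $\varphi(T,\Xi)$. The tangency equations thus tend to $\varphi=\varphi_\Xi=0$. Lemma~\ref{lem-quartic}(2) gives eight arcs $t_1=\eps^3T_\eps(\beta)$, which converge to the line $\gamma=0$.

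In (2) and (3) the marked points are smooth points of $B_{f_\eps}$, because the limiting curves are smooth. They differ between branches because their rescaled limits differ.
\end{proof}

\begin{lemma}\label{lem-27}
For small $\eps>0$, there are $27$ real marked bitangents of $B_{f_\eps}$ through $q$ whose sections tend to the section {\rm(A)} and whose two marked points tend to $\mathsf e$.
\end{lemma}

\begin{proof}
Put $\gamma=\eps^4A$ and $\beta=\eps B$. In the coordinates of \eqref{eq-E6}, the section is $\Xi=A+BT+e\eps^2T^2$. The limiting problem is to find the bitangent lines of $\varphi=0$. Take one of the $27$ lines of Lemma~\ref{lem-quartic}(3), with contact points over $T_1\ne T_2$. As in Lemma~\ref{lem-versal}, the two tangency conditions define smooth curves in the $(A,B)$-plane with tangent lines $\dot A+\dot BT_i=0$. These curves are transverse, so the line deforms uniquely. By uniqueness, the deformation is real.
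\end{proof}

\subsection{Ninety real curves}

\begin{proposition}\label{prop-max}
There is a real general pair $(f,q)$ with $X_f$ split and $R=90$.
\end{proposition}

\begin{proof}
Each section in the cases (B), (C) and (D) of Proposition~\ref{prop-limit} comes with two distinguished points of $B_0$. They lie over distinct points $u_1,u_2$ of $\PP^1\smallsetminus\{0\}$. The functionals $\dot g(u_1)$ and $\dot g(u_2)$ are independent on the space $\{\dot g(0)=0\}$. So, by Lemma~\ref{lem-branches}, every branch at the first point meets every branch at the second in a real marked bitangent of $B_{f_\eps}$.

Case (A) is treated in Lemma~\ref{lem-27}. The marked bitangents of case (E) persist by Lemma~\ref{lem-versal}(2). Table~\ref{tab} lists the outcome.

\begin{table}[h]
\begin{tabular}{c|l|c|c|c}
case & limits of the marked points & number & real lifts of each & total\\\hline
(A) & $\mathsf e$, $\mathsf e$ & 1 & $27$ & 27\\
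(B) & $\mathsf e$, $\mathsf n$ & 1 & $8\cdot2$ & 16\\
(C) & $\mathsf e$, smooth point & 4 & $8$ & 32\\
(D) & $\mathsf n$, smooth point & 4 & $2$ & 8\\
(E) & two smooth points & 7 & $1$ & 7
\end{tabular}
\medskip
\caption{Real marked bitangents of $B_{f_\eps}$ through $q$.}\label{tab}
\end{table}

These $90$ marked bitangents are distinct, since any two of them differ in the limits or in the rescaled limits of their marked points. By \eqref{eq-node}, \eqref{eq-E6} and Lemma~\ref{lem-quartic}(1), the real curve $B_{f_\eps}$ has one smooth oval near $\mathsf n$ and three near $\mathsf e$. They bound disjoint discs on which $f_\eps<0$.

Fix a small $\eps$ and perturb $(f_\eps,q)$ to a real general pair. The four ovals persist, so the surface is split by Lemma~\ref{lem-split}. The $90$ real marked bitangents persist by Lemma~\ref{lem-versal}(2). The pair is general, so their sections are simple bitangents, and a simple bitangent has only one marking. We have thus found $90$ distinct real curves.
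\end{proof}

\section{Configurations near the base point}\label{sec-min}

Let $X_f$ be a complex del Pezzo surface of degree one with twelve nodal fibers $A_1,\ldots,A_{12}$. We choose the coordinate $u$ so that they lie over points $v_1,\ldots,v_{12}\in\CC$. Then
\[ f(v_i,x)=(x-x_i)^2(x-z_i),\qquad x_i\ne z_i,\qquad f_u(v_i,x_i)\ne0 . \]
If $f$ and $v_i$ are real, then the node of $A_i$ is hyperbolic if and only if $x_i>z_i$.

Let $q_\lambda$ be a point over $(t,\xi)=(0,\lambda)$. For $\lambda\gg0$ the pair $(f,q_\lambda)$ is general, and it is real if $f$ is. We have $q_\lambda\to o$ as $\lambda\to\infty$. The sections through $q_\lambda$ are the quadratic polynomials with leading coefficient $\lambda$.

\begin{lemma}\label{lem-base}
As $\lambda\to+\infty$, exactly one of the $90$ curves through $q_\lambda$ tends to $A_i+A_j$ for each $i<j$, and exactly two tend to $2A_i$ for each $i$. If $f$ is real, then the following hold.
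\begin{enumerate}
\item The curve tending to $A_i+A_j$ is real if and only if $A_i+A_j$ is real. In that case its nodes are conjugate, or real and of the same types as those of $A_i$ and $A_j$.
\item The two curves tending to $2A_i$ are real if and only if $A_i$ is real with a hyperbolic node. In that case all their nodes are hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $g=\lambda(u-r_i)(u-r_j)$ with $r_i$ near $v_i$ and $r_j$ near $v_j$. On the part of the section near $u=r_i$ where $x$ is bounded, we can use $x$ as a coordinate, and $u=r_i+O(1/\lambda)$. The restriction of $f$ tends to $f(r_i,x)$. So the tangency equations tend to $f=f_x=0$, which has the simple solution $(r_i,x)=(v_i,x_i)$. The same holds for $j$, and the two limiting systems are independent. This gives one marked bitangent. If $v_i$ and $v_j$ are real, then the second derivative of the restriction of $f$ at the first contact point tends to $2(x_i-z_i)$. This determines the type of the node, and similarly for $j$.

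Next put $U=\sqrt\lambda\,(u-v_i)$ and consider the sections
\[ x=U^2+mU+x_i+N/\sqrt\lambda, \]
where $m\ne0$ and $N$ are bounded. For bounded $U$, the restriction of $f$ tends to
\[ (U^2+mU)^2\,(U^2+mU+x_i-z_i). \]
The second factor has a double root, at $U=-m/2$, exactly when $m^2=4(x_i-z_i)$. For $U=Z/\sqrt\lambda$ with $Z$ bounded, the restriction of $\lambda f$ tends to
\[ (x_i-z_i)(mZ+N)^2+f_u(v_i,x_i)\,Z . \]
This has a double root exactly when $4(x_i-z_i)mN=-f_u(v_i,x_i)$. The two conditions form a triangular system in $(m,N)$ with two simple solutions, which give two marked bitangents. For real $v_i$, they are real if and only if $x_i>z_i$. In that case both displayed functions are non-negative near their double roots, so both nodes are hyperbolic.

We have found $66+24=90$ curves, so there are no others. A curve whose limit is not real is not real. The curve tending to a real divisor $A_i+A_j$ is real, because it is the only one with this limit.
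\end{proof}

\begin{proposition}\label{prop-min}
In Setting~\ref{setting} we have $R\ge46$, and equality occurs.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm-known}(3), there is a split surface whose singular fibers are eight real hyperbolic ones and two conjugate pairs. For $\lambda\gg0$, Lemma~\ref{lem-base} gives
\[ R=\binom82+2+2\cdot8=46 . \]
None of these curves has a solitary node. So the signed count of Theorem~\ref{thm-known}(2) equals $46$, and it bounds $R$ from below for every general configuration.
\end{proof}

\begin{remark}\label{rem-86}
On a split surface at most ten fibers are hyperbolic, by Theorem~\ref{thm-known}(3). The configurations of Lemma~\ref{lem-base} therefore have at most $66+2\cdot10=86$ real curves.
\end{remark}

\section{Wall-crossing and proof of the main theorem}\label{sec-walls}

Let $\mathcal P$ be the manifold of real pairs $(f,q)$ with $X_f$ smooth and split and $q\in X_f(\RR)$.

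\begin{proposition}\label{prop-walls}
Along a generic path in $\mathcal P$, the number $R$ changes by at most $2$ at a time.
\end{proposition}

\begin{proof}
For every $f$, the points $q$ for which $(f,q)$ is not general form a curve on $X_f$. Hence every codimension one component of the non-general locus dominates the space of equations $f$. A generic path therefore crosses this locus transversely, at finitely many pairs $(f,q)$ for which $f$ is generic and $q$ is a generic point of one irreducible component $A$ of that curve.

For generic $f$ there are twelve nodal fibers, and no section has $\sum(m_i-1)\ge4$. Indeed, for fixed $g$ the sextic $F_g$ is arbitrary as $a_6$ varies, and $g$ depends on only three parameters.

If $A$ is the ramification curve, then the involution $y\mapsto-y$ exchanges the two sides of the wall and preserves $R$. So we may assume that $A$ is a component of a special member.

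Let $\Gamma\subset|-2K|$ be the closure of the curve of simple bitangents of $B_f$. The solutions for nearby general pairs converge to the points of $\Gamma\cap\Pi_q$. The number of those converging to a given point $C$ can be computed by moving $q$ alone, so it is the intersection multiplicity $(\Gamma\cdot\Pi_q)_C$. A point of multiplicity one contributes equally to $R$ on the two sides of the wall. This applies to all simple bitangents. A point of multiplicity two changes $R$ by at most $2$. It remains to examine the special members containing $A$.

\textbf{Case 1:} $A=A_i$ is a nodal fiber. The planes $\Pi_q$ with $q\in A_i$ form a pencil which contains $\Pi_o$. By Lemma~\ref{lem-base}, the plane $\Pi_o$ meets $\Gamma$ with multiplicity one at each $A_i+A_j$, $j\ne i$, and with multiplicity two at $2A_i$. By semicontinuity, the multiplicities for a generic member of the pencil are no larger. So only $2A_i$ can change $R$, and it does so by at most $2$.

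\textbf{Case 2:} $A$ is an exceptional curve. The class $-2K-A$ is exceptional as well, so only one member of $|-2K|$ contains $A$. Its section has type $(2,2,2)$ and carries three marked bitangents. Each of them deforms uniquely by Lemma~\ref{lem-versal}(2), so $R$ does not change.

\textbf{Case 3:} $A$ is an irreducible member of $|-2K|$. Its section has type $(4)$ or $(3,2)$. By Lemma~\ref{lem-versal}(1), the germ of $\Gamma$ at $A$ is the closure of the locus of polynomials with two double roots in the miniversal deformation. For type $(4)$ this is the smooth curve $\{(u^2+a)^2\}$. For type $(3,2)$ it is the cuspidal discriminant of $u^3+au+b$. So $\Gamma$ has multiplicity at most two at $A$. No non-zero quadratic form $\dot g$ vanishes at $u(q)$ for all $q\in A$. Hence $\Pi_q$ does not contain the tangent line of $\Gamma$ for generic $q\in A$, and $(\Gamma\cdot\Pi_q)_A\le2$.
\end{proof}

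\begin{proof}[Proof of Theorem~\ref{thm-main}]
The number $R$ is even, since the non-real curves come in conjugate pairs. It lies between $46$ and $90$ by Proposition~\ref{prop-min} and Lemma~\ref{lem-ninety}. Both extreme values occur, by Propositions~\ref{prop-min} and~\ref{prop-max}.

By Theorem~\ref{thm-known}(1), the two surfaces realizing them are connected by a real deformation, which we can describe by a path of equations $f$. The real locus of a split surface is connected. So, up to isomorphism, the two extreme pairs lie in the same connected component of $\mathcal P$. By Proposition~\ref{prop-walls}, a generic path between them passes through general pairs with every even value of $R$ from $46$ to $90$. By Lemma~\ref{lem-ninety}, each value persists when the nine points are moved slightly.
\end{proof}

\end{document}
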